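\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pow}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\Sic}{\Sigma^{\mathtt c}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sub}{\preceq_\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ztwo}{\mathsf Z_2}

\title{A structure that has its own jump as a summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
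We give an elementary proof of the theorem of Montalb\'an and Puzarenko that
some structure is equivalent to its own jump. Starting from a large disjoint
sum $\cC$, we iterate $\B\mapsto\cC\oplus\B'$ along $\om$ and take the union.
The proof works in $\ZFC$, gives equivalence under effective
interpretability, and needs only the finite iterates of the power set of
$\om$. We also give a short proof of Montalb\'an's theorem that higher-order
arithmetic does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

The jump of a structure makes its existential facts decidable, much as the
Turing jump does for a set of numbers. Our languages are relational and
countable, with computable arities, and our structures are nonempty. A
\emph{$\Sic_1$ formula} is a c.e.\ disjunction of finitary existential
formulas in a fixed finite tuple of free variables.

\begin{definition}[\cite{Mon09}]
The \emph{jump} $\A'$ of a structure $\A$ is its expansion by the relations
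that the $\Sic_1$ formulas define in $\A$, listed effectively.
\end{definition}

Versions of this notion were found independently by several authors; see
\cite{Mon12,Mon13} for the history. Write $\Sp(\A)$ for the set of oracles
that compute a copy of a countable structure $\A$. Soskova and Soskov
\cite{SS09} and Montalb\'an \cite{Mon09} showed that, up to Turing
equivalence,
\begin{equation}\label{eq: spectrum}
\Sp(\A')=\{X':X\in\Sp(\A)\}.
\end{equation}
One might therefore expect $\A'$ always to be more complicated than $\A$.
This fails, even for the following strong way of comparing structures.

\begin{definition}[\cite{Mon13}]
We write $\A\le_I\B$, and call $\A$ \emph{effectively interpretable} in $\B$,
if $\A\cong(D/\eta;R_0,R_1,\dots)$, where $D\subseteq B^n$ is
$\Sic_1$-definable in $\B$, and the congruence $\eta$, the relations $R_i$ and
their complements are uniformly $\Sic_1$-definable in $\B$. We write
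$\A\equiv_I\B$ if this holds in both directions.
\end{definition}

As in the proof in \cite{Mon13}, the definitions may use a fixed finite tuple
of parameters. (Otherwise $\A'\le_I\A$ would let us pass computably from a
$\Sic_1$ sentence to one with the opposite truth value in $\A$, contradicting
the recursion theorem.) Clearly $\A\le_I\B$ implies
$\Sp(\B)\subseteq\Sp(\A)$. Our main purpose is to give a simple proof of the
following result.

\begin{theorem}[$\ZFC$]\label{thm: main}
Some countable structure $\A$ satisfies $\A\equiv_I\A'$, and hence
$\Sp(\A)=\Sp(\A')$.
\end{theorem}

Montalb\'an \cite{Mon13} proved this assuming that $0^\#$ exists. He used
indiscernibles to build an ill-founded $\om$-model of set theory isomorphic to
one of its own levels $L_\alpha$. Independently, Puzarenko \cite{Puz11}
constructed in $\ZFC$ an admissible set that is $\Sigma$-equivalent to its
jump. As I recall the accounts in \cite{Mon12,Mon21}, that proof iterates the
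power set through $\om_1^{CK}$; I also recall a $\ZFC$ argument being
attributed to S.~Friedman and Welch. The theorem is treated again, after a
part on overspill, in the tutorial \cite{Mon19}, of which I have seen only the
outline. There is a natural overspill argument, for which I claim no credit.
One iterates the jump along a long well-ordering, finds by counting two stages
that are $\alpha$-back-and-forth equivalent for each computable $\alpha$, and
overspills to a nonstandard $\alpha$.

The proof below keeps Montalb\'an's plan of placing a copy of $\A'$ inside
$\A$, where a parameter can find it. It also counts back-and-forth types, but
only those of finite level. It uses no models of set theory, indiscernibles,
transfinite recursion or overspill. We take a disjoint sum $\cC$ with so many
summands that no finite back-and-forth game detects the addition of one more.
Then the structures
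\[
\cC,\qquad \cC\oplus\cC',\qquad \cC\oplus(\cC\oplus\cC')',\qquad\dots
\]
form a chain, whose union $\B$ satisfies $\B=\cC\oplus\B'$. The only result
we quote is the first-order downward L\"owenheim--Skolem theorem, to make $\B$
countable. Solving an equation by such an iteration is a familiar device
\cite{Sco72,Ada74}. The details are in Section~\ref{se: fixed}.

The only power sets we need are $\Pow^n(\om)$ for $n\in\om$
(Remark~\ref{rem: power}). The second theorem of \cite{Mon13} explains why
they appear. Here $\Ztwo$ is full second-order arithmetic.

\begin{theorem}[$\Ztwo$; Montalb\'an]\label{thm: lower}
If some countable structure $\A$ has $\Sp(\A)=\Sp(\A')$, then higher-order
arithmetic is consistent.
\end{theorem}

By G\"odel's second incompleteness theorem, higher-order arithmetic therefore
does not prove Theorem~\ref{thm: main}. Section~\ref{se: HOA}, which is
independent of Section~\ref{se: fixed}, gives a short proof of
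Theorem~\ref{thm: lower}. The idea of building a model from the families
enumerated by generic copies of $\A$ is Montalb\'an's. We replace his
syntactic analysis of these families by one application of Baire category.

\section{Building the fixed point}\label{se: fixed}

\subsection{Background on sums and back-and-forth types}

Structures in this section may be uncountable. Let $L_0$ have an $n$-ary
symbol $R_{i,n}$ for each $i\in\om$ and $n\ge1$, and let $L=L_0\cup\{E\}$
with $E$ binary. Let $\varphi_{i,n}$, for $i\in\om$, list the $\Sic_1$
$L$-formulas with free variables among $x_1,\dots,x_n$, effectively in $i$
and $n$.

For an $L$-structure $\M$, let $J(\M)$ be the $L_0$-structure on the same
domain in which
\[
J(\M)\models R_{i,n}(\bar a)\iff\M\models\varphi_{i,n}(\bar a).
\]
This is $\M'$ with its relations renamed. Indeed, for each relation of $\M'$,
including those of $\M$, we can compute a symbol $R_{i,n}$ that names it in
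$J(\M)$. A $0$-ary relation is represented by a unary one with a dummy
variable.

The \emph{sum} of $L_0$-structures $\D_t$, for $t\in T$, is the $L$-structure
with domain $\bigcup_t\{t\}\times D_t$ in which $E$ means ``in the same
summand'' and $R_{i,n}$ is the union of the copies of the relations
$R_{i,n}^{\D_t}$. If $\cC$ is such a sum, then $\cC\oplus\D$ is the sum with
one more summand $\D$, placed at a fixed index $*\notin T$. Thus $\cC$ is a
substructure of $\cC\oplus\D$, and the operation $\D\mapsto\cC\oplus\D$
preserves substructures and unions of chains.

\begin{definition}
For a finite tuple $\bar a$ in $\M$, let $\tp_0(\M,\bar a)$ be the set of
G\"odel numbers of the atomic formulas in $x_1,\dots,x_{|\bar a|}$, including
equalities, that are true of $\bar a$. Let
\[
\tp_{k+1}(\M,\bar a)=\{\tp_k(\M,\bar a\bar c):\bar c\in M^{<\om}\}.
\]
Write $(\M,\bar a)\equiv_k(\N,\bar b)$ if
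$\tp_k(\M,\bar a)=\tp_k(\N,\bar b)$, omitting empty tuples. Write $\M\sub\N$
if $\M$ is a substructure of $\N$ and $(\M,\bar a)\equiv_k(\N,\bar a)$ for all
$k\in\om$ and $\bar a\in M^{<\om}$.
\end{definition}

However large $\M$ is, $\tp_k(\M,\bar a)$ belongs to $\Pow^{k+1}(\om)$. By
induction on $k$, it determines the length of $\bar a$. So
$(\M,\bar a)\equiv_{k+1}(\N,\bar b)$ says that every extension of either tuple
can be answered by an equally long extension of the other, so that the results
are $\equiv_k$. These are the usual back-and-forth relations (compare
\cite[Chapter 15]{AK00}). The next two lemmas are routine; the second is in
the style of Feferman and Vaught \cite{FV59}.

\begin{lemma}\label{le: jump}
For $L$-structures, $(\M,\bar a)\equiv_{k+1}(\N,\bar b)$ implies
$(J(\M),\bar a)\equiv_k(J(\N),\bar b)$. In particular, $\M\sub\N$ implies
$J(\M)\sub J(\N)$.
\end{lemma}

\begin{proof}
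Let $k=0$. If a $\Sic_1$ formula holds of one tuple, extend that tuple by
witnesses for a true disjunct. The answer witnesses the same disjunct on the
other side. For $k>0$, every extension has an answer that is $\equiv_k$ to it
with respect to $\M$ and $\N$. By induction, the two are $\equiv_{k-1}$ with
respect to $J(\M)$ and $J(\N)$.
\end{proof}

\begin{lemma}\label{le: sum}
Let $\M$ and $\N$ be sums whose summands are matched bijectively, $\M_t$ with
$\N_t$. Let $\bar a$ and $\bar b$ be tuples of equal length whose
corresponding entries lie in matched summands, and let $\bar a_t$ and
$\bar b_t$ be their parts in $\M_t$ and $\N_t$. If
$(\M_t,\bar a_t)\equiv_k(\N_t,\bar b_t)$ for all $t$, then
$(\M,\bar a)\equiv_k(\N,\bar b)$.

In particular, $\D_0\sub\D_1$ implies $\cC\oplus\D_0\sub\cC\oplus\D_1$ for
every sum $\cC$.
\end{lemma}

\begin{proof}
Let $k=0$. An atomic formula whose arguments meet two summands is false on
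both sides. Within one summand, $E$ is true on both sides and the other atomic
formulas agree by hypothesis. For $k>0$, split a given extension into its
parts in the summands, answer each part (possibly empty) in the matched
summand, and apply the induction hypothesis.
\end{proof}

\subsection{The construction}

\begin{lemma}\label{le: absorb}
There is a sum $\cC$ such that $\cC\sub\cC\oplus\D$ for every $L_0$-structure
$\D$, of any cardinality.
\end{lemma}

\begin{proof}
For each $k$, and each element of $\Pow^{k+1}(\om)$ that equals $\tp_k(\D)$
for some $L_0$-structure $\D$, choose one such structure. Let $\cC$ be the sum
of $\om$ copies of each chosen structure.

Fix $\D$, $k$ and $\bar a\in C^{<\om}$. Infinitely many summands of $\cC$ are
$\equiv_k\D$, so there are distinct such summands $\D_0,\D_1,\dots$ that
contain no entry of $\bar a$. Match the summands of $\cC$ with those of
$\cC\oplus\D$ by sending $\D_0$ to $\D$, each $\D_{i+1}$ to $\D_i$, and every
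other summand to itself. Lemma~\ref{le: sum} gives
$(\cC,\bar a)\equiv_k(\cC\oplus\D,\bar a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
With $\cC$ as in Lemma~\ref{le: absorb}, let
\[
\B_0=\cC,\qquad \B_{s+1}=\cC\oplus J(\B_s).
\]
Then $\B_0\sub\B_1$. If $\B_s\sub\B_{s+1}$, then $J(\B_s)\sub J(\B_{s+1})$ by
Lemma~\ref{le: jump}, and so $\B_{s+1}\sub\B_{s+2}$ by Lemma~\ref{le: sum}.
Hence both $(\B_s)_{s\in\om}$ and $(J(\B_s))_{s\in\om}$ are chains of
substructures.

Let $\B=\bigcup_s\B_s$. A $\Sic_1$ formula holds of a tuple in $\B$ if and
only if it holds of that tuple in some $\B_s$, because a disjunct needs only
finitely many witnesses. That is, $J(\B)=\bigcup_sJ(\B_s)$. Therefore
\[
\B=\bigcup_s\bigl(\cC\oplus J(\B_s)\bigr)=\cC\oplus J(\B).
\]

It remains to make this structure countable. Fix $c$ in the summand with
index $*$. The map $j(x)=(*,x)$ is an isomorphism from $J(\B)$ onto the
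$E$-class of $c$, viewed as an $L_0$-structure. Let
$(\A,j{\upharpoonright}A,c)$ be a countable elementary substructure of
$(\B,j,c)$. By elementarity, $j$ maps $A$ onto the $E$-class of $c$ in $\A$.
Each disjunct of a $\Sic_1$ formula is first-order, so for $\bar a\in A^n$,
\[
\A\models\varphi_{i,n}(\bar a)\iff\B\models\varphi_{i,n}(\bar a)
\iff\A\models R_{i,n}(j(\bar a)).
\]
Thus the $E$-class of $c$ in $\A$ is isomorphic to $J(\A)$.

This interprets $\A'$ in $\A$ by a computable list of atomic formulas. The
domain is defined by $E(x,c)$, the congruence is equality, and each relation
is defined by the corresponding $R_{i,n}(\bar x)$, or by $R_{i,1}(c)$ if it is
$0$-ary. So $\A'\le_I\A$. Finally, $\A\le_I\A'$ because $\A$ is a reduct of
$\A'$.
\end{proof}

\begin{remark}\label{rem: power}
Power sets were used only in Lemma~\ref{le: absorb}, to see that the types
form a set. The proof therefore goes through in $\ZFC$ without the power set
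axiom (formulated with collection and the well-ordering principle), plus the
statement ``$\Pow^n(\om)$ exists for every $n\in\om$.'' In contrast, by
Theorem~\ref{thm: lower}, $n$th-order arithmetic does not suffice for any $n$.
\end{remark}

\section{Recovering higher-order arithmetic}\label{se: HOA}

\subsection{Background on higher types and their codes}

Higher-order arithmetic has a sort for each of
$\om,\Pow(\om),\Pow^2(\om),\dots$. Its axioms are those of an ordered semiring
for the numbers, induction for sets of numbers, extensionality, and
comprehension for all formulas at all sorts. A sequence
$(\E^0,\E^1,\dots)$ with $\E^0=\om$ and $\E^{n+1}\subseteq\Pow(\E^n)$
satisfies all of these except perhaps comprehension.

A set $Z\subseteq\om$ with columns $Z^{[i]}$ \emph{codes} an element $[Z]_n$
of $\Pow^n(\om)$, where
\[
[Z]_1=Z,\qquad [Z]_{n+1}=\bigl\{[Z^{[i+1]}]_n:i\in Z^{[0]}\bigr\}.
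\]
By induction on $n$, the relations $[Y]_n=[Z]_n$ and $[Y]_n\in[Z]_{n+1}$ are
arithmetic. An oracle $Y$ \emph{enumerates} $F\in\Pow^n(\om)$ if $F$ has a
$Y$-c.e.\ code. For $n\ge2$, it then also enumerates each member of $F$.

\subsection{Background on category}

For $p\in\om^{<\om}$, read $\forall^*g\supset p$ as ``for comeager many
$g\in\om^\om$ extending $p$.'' We use the Baire property of Borel sets, and
two standard facts about an arithmetic formula $\theta(g,Z,\bar n)$.
\begin{enumerate}
\item[(C1)] The relation $\forall^*g\supset p\ \theta(g,Z,\bar n)$ of
$p,Z,\bar n$ is arithmetic.
\item[(C2)] There is $k$, depending only on $\theta$, such that whenever this
relation holds, $Z^{(k)}$ computes some $g\supset p$ with
$\theta(g,Z,\bar n)$, uniformly in $p$ and $\bar n$.
\end{enumerate}
Both come from Cohen forcing in arithmetic \cite{Fef65,Joc80}, and are
effective in $\theta$. Forcing $\theta$ is an arithmetic relation, and the
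relation in (C1) says that the conditions forcing $\theta$ are dense among the
extensions of $p$. For large enough $k$, every $g\supset p$ that is
$k$-generic relative to $Z$ then satisfies $\theta$, and $Z^{(k)}$ computes
such a $g$.

\subsection{The model}

Suppose that $\Sp(\A)=\Sp(\A')$. Applying \eqref{eq: spectrum} repeatedly, we
get for each $m$ that
\begin{equation}\label{eq: invert}
\text{every $Y\in\Sp(\A)$ computes $X^{(m)}$ for some $X\in\Sp(\A)$.}
\end{equation}
In particular $\Sp(\A)$ has no least degree, so $\A$ is infinite.

For $g\in A^\om$, let $D(g)\subseteq\om$ be the set of atomic formulas true in
$\A$ under the assignment $x_i\mapsto g(i)$. Comeager many $g$ are onto, and
for these $D(g)\in\Sp(\A)$. These are essentially the generic copies of
\cite{AKMS89,Chi90}.

\begin{definition}
Let $\E^0=\om$. For $n\ge1$, let $\E^n$ consist of those $F\in\Pow^n(\om)$
that are enumerated by $D(g)$ for a nonmeager set of $g\in A^\om$. Let
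$\cH=(\E^0,\E^1,\dots)$.
\end{definition}

Note that $\cH$ depends only on the isomorphism type of $\A$, and that
$\E^{n+1}\subseteq\Pow(\E^n)$. Also, $F\in\Pow^n(\om)$ belongs to $\E^n$
whenever all members of $\Sp(\A)$ enumerate it.

\begin{lemma}\label{le: list}
For each $n\ge1$ there is $k$ such that $X^{(k)}$ enumerates $\E^n$ for every
$X\in\Sp(\A)$.
\end{lemma}

\begin{proof}
By invariance, we may assume that $A=\om$ and that $X$ is the atomic diagram
of $\A$. Then $D(g)$ is uniformly computable from $X\oplus g$. Put
$F_e(g)=[W_e^{D(g)}]_n$, where $W_e$ is the $e$th c.e.\ operator. Each set
$\{h:F_e(h)=F\}$ is Borel, so
\begin{equation}\label{eq: baire}
F\in\E^n\iff\exists e\,\exists p\ \forall^*h\supset p\ \ F_e(h)=F.
\end{equation}
Define
\begin{align*}
\theta(g,e,p)&\iff\forall^*h\supset p\ \ F_e(h)=F_e(g),\\
(e,p)\in I&\iff\forall^*g\supset p\ \ \theta(g,e,p).
\end{align*}
By (C1), both are arithmetic relative to $X$, by formulas that depend only on
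$n$. For $(e,p)\in I$, let $g_{e,p}$ be the solution of $\theta(g,e,p)$
provided by (C2). We claim that
\[
\E^n=\{F_e(g_{e,p}):(e,p)\in I\}.
\]
Each $F_e(g_{e,p})$ is in $\E^n$ by \eqref{eq: baire}. Conversely, let $e,p$
witness \eqref{eq: baire} for $F$. Since two comeager sets meet,
$\theta(g,e,p)$ is equivalent to $F_e(g)=F$. Hence $(e,p)\in I$ and
$F_e(g_{e,p})=F$, which proves the claim.

For some $k$ depending only on $n$, the oracle $X^{(k)}$ computes $I$ and,
uniformly, the $g_{e,p}$. By the claim, it enumerates $\E^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
We check comprehension in $\cH$. Let
$F=\{z\in\E^n:\cH\models\psi(z)\}$, where $n\ge0$, the formula $\psi$ may have
parameters, and all the sorts involved are at most $N$. By
Lemma~\ref{le: list} there is $k$ such that, for every $X\in\Sp(\A)$, the
oracle $X^{(k)}$ computes codes for $\E^1,\dots,\E^N$. Name the members of
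these families by their column numbers. The parameters of $\psi$ become
numbers, its quantifiers become number quantifiers, and its atomic formulas
become arithmetic in the codes. So there is $m$, independent of $X$, such that
$X^{(m)}$ enumerates $F$. By \eqref{eq: invert}, every $Y\in\Sp(\A)$
enumerates $F$. Thus $F\in\E^{n+1}$.

To read this argument in $\Ztwo$, replace each object of higher type by a code
for it. The category arguments then concern only sets that are arithmetic in a
real. These arguments, and the proof of \eqref{eq: spectrum}, need only
$\om$-jumps and induction. Lemma~\ref{le: list} is uniform in $n$, so for any
one $X\in\Sp(\A)$ we obtain $\cH$ from $X^{(\om)}$ as a countable coded
structure. Finally, $\Ztwo$ proves that such a structure has a satisfaction
relation, and that a theory with a model is consistent.
\end{proof}

\end{document}
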